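\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\cS}{\mathcal S}

\title{Percolation of both signs at and below $T_c$\\ in layered 3D Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the nearest-neighbor Ising ferromagnet on $\Z^3$ with coupling $1$ inside the horizontal planes and coupling $J$ between them, and let $\beta_c(J)$ be its critical inverse temperature. We prove that there is $\delta>0$ such that, whenever $J\le\delta$, $|h|\le\delta$ and $0\le\beta\le\beta_c(J)+\delta$, every Gibbs measure has both an infinite $+$cluster and an infinite $-$cluster. Thus both signs percolate at the critical point, and the minority spins percolate in part of the ordered phase, as conjectured for three dimensions. We also find temperatures at which the minority spins percolate while the horizontal interface is rigid. The same results hold for stacked triangular lattices. Finally, minority spins percolate for the model with equal couplings on certain periodic subgraphs of $\Z^3$. The isotropic model on the full lattice $\Z^3$ is not covered.
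\end{abstract}

\section{Introduction and main results}

For the Ising model on $\Z^2$, infinite clusters of opposite signs never coexist. In zero field an infinite cluster appears exactly when the spontaneous magnetization does, and it carries the majority sign \cite{CNPR76,Hig93}.

In dimensions three and higher, the two signs are expected to percolate together from infinite temperature down to a temperature strictly below $T_c$; see \cite{ABL87}, and \cite{MK74,ZCLFD26} for simulations. Aizenman, Bricmont and Lebowitz \cite{ABL87} proved this on $\Z^d$ for large $d$, and Jiang and Lang \cite{JL26} recently reached all $d\ge8$. Both proofs compare the minority spins with supercritical Bernoulli percolation, a comparison which is expected to fail on $\Z^3$ \cite{JL26}. The three-dimensional results stop before the critical point. Campanino and Russo \cite{CR85} treated small $\beta$ on $\Z^3$, and Jiang and Lang \cite{JL25} treated all $\beta<\beta_c$ on $\T\times\Z$, where $\T$ is the triangular lattice. Much of the interest in going beyond $\beta_c$ comes from a proposed connection with the roughening transition \cite{BFL82,ACCFR83}.

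Here we pass the critical point on $\Z^3$ and on $\T\times\Z$ when the coupling between planes is weak. We know of no earlier proof that minority spins percolate in a nearest-neighbor ferromagnet on either lattice.

We realize $\T$ as $\Z^2$ with the additional edges $\{v,v+(1,1)\}$. Throughout, $\LL$ is either $\Z^2$ or $\T$, and $\beta_2$ is the critical inverse temperature of the planar Ising model on $\LL$. A vertex of $\LL\times\Z$ is written $(v,j)$, and $\LL\times\{j\}$ is called layer $j$. For $\beta,J\ge0$ and $h\in\mathbb R$, we consider the Gibbs measures associated with the formal weight
\[
\exp\Big[\beta\sum_{j}\sum_{uv\in\LL}\sigma_{(u,j)}\sigma_{(v,j)}
+\beta J\sum_{v,j}\sigma_{(v,j)}\sigma_{(v,j+1)}+h\sum_{v,j}\sigma_{(v,j)}\Big].
\]
A $+$cluster is a connected component of the set of $+$ spins in $\LL\times\Z$, and likewise for $-$clusters. Let $\beta_c(J)$ be the threshold for spontaneous magnetization. Griffiths' inequality gives
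\begin{equation}\label{eq:bc}
\beta_c(J)\le\beta_2 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\LL\in\{\Z^2,\T\}$. There is $\delta>0$ such that, if
\[
0\le J\le\delta,\qquad 0\le\beta\le\beta_2+\delta,\qquad |h|\le\delta,
\]
then under every Gibbs measure on $\LL\times\Z$ there are almost surely an infinite $+$cluster and an infinite $-$cluster. If the measure is translation invariant, each of them is unique.
\end{theorem}

By \eqref{eq:bc}, the theorem covers the whole high temperature phase, the critical point, and an interval of the ordered phase whose length does not shrink with $J$. This uniformity has a consequence for interfaces. Let $m_2(\beta)$ be the spontaneous magnetization on $\LL$.

\begin{corollary}\label{cor:rigid}
Let $0<J\le\delta$ and $h=0$.
\begin{itemize}
\item[(a)] For $\beta\in(\beta_c(J),\beta_2+\delta]$, the minus phase has negative magnetization and almost surely contains an infinite $+$cluster.
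\item[(b)] For $\beta\in(\beta_2,\beta_2+\delta]$, there is in addition a Gibbs measure with a rigid horizontal interface:
\[
\langle\sigma_{(v,0)}\rangle=-\langle\sigma_{(v,-1)}\rangle\ge m_2(\beta)>0\qquad\text{for all }v.
\]
\end{itemize}
\end{corollary}

In Theorem \ref{thm:main} the vertical edges interact weakly but count fully for connectivity. Our last result concerns a model in which all edges are treated alike. For $\ell\ge1$, let $G_\ell$ be the graph obtained from $\Z^3$ by deleting the horizontal edges at all heights that are not multiples of $\ell$.

\begin{theorem}\label{thm:equal}
Consider the Ising model on $G_\ell$ with all couplings equal to $1$ and $h=0$.For every sufficiently large $\ell$, there is a nonempty open interval of values $\beta>\beta_c(G_\ell)$ for which every Gibbs measure almost surely has an infinite $+$cluster and an infinite $-$cluster.
\end{theorem}

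\begin{remark}
The conjecture of \cite{ABL87} concerns $J=1$, and we do not prove it. Our $\delta$ is not explicit. Near $\beta_2$, the argument needs neighboring layers to be nearly independent over a long range of scales, and this is false in the isotropic model.
\end{remark}

\begin{remark}
The rigidity in Corollary \ref{cor:rigid}(b) is van Beijeren's theorem \cite{vB75}. What is new is that it occurs at the same temperature as minority percolation. Hence, for nearest-neighbor ferromagnets on $\Z^3$, percolation of both signs does not force the coordinate interfaces to be rough. A proof of such an implication at $J=1$ would have to use some property that fails for small $J$.
\end{remark}

\begin{remark}
For $\beta$ near $\beta_2$, the proof finds both infinite clusters inside a slab whose thickness does not depend on $J$.
\end{remark}

We now describe the proof. The layered model dominates a stack of independent planes in a small negative field, so it suffices to show that the $+$ spins of this stack percolate. The method of \cite{JL25} trades a small field against a small improvement of the connectivity. It requires exponential decay of correlations, and so gives nothing at criticality.

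For critical planes we use a different mechanism. Each plane has a long $+$ crossing with probability bounded below, whatever its boundary condition, so among $H$ planes some crossing is very likely. Now take a horizontal crossing in one plane and a vertical crossing in another. Their projections meet at a point. At each of the roughly $\log n$ scales around that point, the planes in between have probability at least $c^{H}$ of joining the two crossings. Choosing first $H$ and then $n$ gives a finite-size criterion which holds for all boundary conditions. Such a criterion survives small changes of the parameters, and in particular an increase of $\beta$ beyond $\beta_2$.

For subcritical planes we lift a planar exploration through a covering map from $\Z^3$ to $\T$. This idea is due to Benjamini and Schramm \cite{BS96} for Bernoulli percolation, and the use of a second lift to obtain a strict gain is due to Martineau and Severo \cite{MS19}. We order the exploration so that the comparison remains valid for Ising spins. The gain is converted into a field by a differential inequality of the type used in \cite{AG91,JL25}.

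Section \ref{sec:com} collects the comparison inequalities. Sections \ref{sec:crit} and \ref{sec:sub} treat stacks of critical and of subcritical planes. The main results are proved in Section \ref{sec:pf}. The Appendix checks van Beijeren's argument in our setting.

\section{Some comparison inequalities}\label{sec:com}

For $v\in\Z^2$, let $|v|$ be the supremum norm, and put $Q_n:=\{v:|v|\le n\}$. Let $\pi^-_{\Lambda,\beta,h}$ be the Ising measure on a finite set $\Lambda\subset\LL$ with minus boundary conditions, and let $\pi_{\beta,h}$ be its limit as $\Lambda\uparrow\LL$. Let $\nu_{\beta,h}$ be the measure on $\LL\times\Z$ whose layers are independent with law $\pi_{\beta,h}$.

We use the FKG inequality, the Markov property, and monotonicity in fields and boundary conditions without comment; see \cite{GHM01}. We only need $\beta\le1$ and $|h|\le1$. In this range, each spin of the planar model takes either value with conditional probability at least $\kappa:=(1+e^{14})^{-1}$, given all the others.

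\begin{lemma}\label{lem:red}
Every Gibbs measure on $\LL\times\Z$ with parameters $(\beta,J,h)$ stochastically dominates $\nu_{\beta,h-2\beta J}$.
\end{lemma}
\begin{proof}
The two vertical neighbors of a site contribute at least $-2\beta J$ to its local field. By Holley's criterion, the layered measure in $\Lambda\times\{-N,\dots,N\}$, with any boundary condition, therefore dominates the product of $2N+1$ copies of $\pi^-_{\Lambda,\beta,h-2\beta J}$. Average over the boundary condition and let the box increase to the whole lattice.
\end{proof}

The rest of this section concerns a single subcritical plane, and is used only in Section \ref{sec:sub}. Let $\nabla_xf(\sigma)$ be the value of $f$ when $\sigma_x$ is set to $+1$, minus its value when $\sigma_x$ is set to $-1$. The next lemma plays the role of the main estimate of \cite{JL25}. We give a different proof, by path coupling \cite{BD97}.

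\begin{lemma}\label{lem:piv}
For each $\beta_0<\beta_2$ there is $K<\infty$ with the following property. If $\beta\le\beta_0$, $|h|\le1$, $\Lambda$ is finite and $f$ is increasing, then under $\pi^-_{\Lambda,\beta,h}$,
\[
\sum_{x\in\Lambda}\langle f;\sigma_x\rangle\le K\sum_{x\in\Lambda}\langle\nabla_xf\rangle .
\]
\end{lemma}
\begin{proof}
Ding, Song and Sun \cite[Theorem 1.1]{DSS23} show that in a finite Ising ferromagnet with arbitrary external fields,
\begin{equation}\label{eq:dss}
P(\sigma_y=+1\mid\sigma_x=+1)-P(\sigma_y=+1\mid\sigma_x=-1)\le\langle\sigma_x\sigma_y\rangle_0,
\end{equation}
where the right side is computed in zero field. Let $\chi<\infty$ be the susceptibility of $\LL$ at $\beta_0$. Choose an integer $L$ with $L^2-(4L+4)\chi\ge1$.

Intersect each translate of $\{1,\dots,L\}^2$ with $\Lambda$, and call the nonempty intersections blocks. Let $N$ be their number, counted with multiplicity. Let $E_B$ be conditional expectation given the spins outside the block $B$. Put
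\[
\mathsf P:=N^{-1}\sum_BE_B,\qquad \|g\|:=\max_{x,\sigma}|\nabla_xg(\sigma)|.
\]
If $x\in B$, then $\nabla_xE_Bg=0$. If $x$ is neither in $B$ nor adjacent to it, then $|\nabla_xE_Bg|\le\|g\|$. If $x\notin B$ is adjacent to $B$, couple the two conditional laws in $B$ monotonically. By \eqref{eq:dss} and Griffiths' inequality, the expected number of disagreements in $B$ is at most $\chi$, so $|\nabla_xE_Bg|\le(1+\chi)\|g\|$. Each $x$ lies in $L^2$ blocks and is adjacent to at most $4L+4$ others. Hence
\[
\|\mathsf Pg\|\le(1-1/N)\|g\|.
\]

Let $M:=\sum_x\sigma_x$ and $g:=N^{-1}\sum_{k\ge0}\mathsf P^k(M-\langle M\rangle)$. Then $\|g\|\le2$ and $\sum_B(g-E_Bg)=M-\langle M\rangle$. Writing $\sigma^{B\pm}$ for $\sigma$ with all spins of $B$ set to $\pm1$, we obtain
\[
\langle f;M\rangle=\sum_B\big\langle(f-E_Bf)(g-E_Bg)\big\rangle
\le2L^2\sum_B\big\langle f(\sigma^{B+})-f(\sigma^{B-})\big\rangle .
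\]
Pass from $\sigma^{B-}$ to $\sigma^{B+}$ one spin at a time. Every configuration in $B$ has conditional probability at least $\kappa^{L^2}$, and $\nabla_xf\ge0$. So the last expectation is at most $\kappa^{-L^2}\sum_{x\in B}\langle\nabla_xf\rangle$, and we may take $K=2L^4\kappa^{-L^2}$.
\end{proof}

We next add a sparse set of extra $+$ spins. Let $(\xi_x)_{x\in\Z^2}$ be i.i.d.\ Bernoulli$(1/2)$ and let $(\zeta_x)_{x\in\Z^2}$ be i.i.d.\ Bernoulli$(\varepsilon)$, with $\xi$, $\zeta$ and $\sigma$ independent. Define
\[
\cS:=\{x:\ \xi_x=1\text{ and }\xi_y=0\text{ whenever }0<|y-x|\le10\}.
\]
Distinct points of $\cS$ are at distance more than $10$. Put
\begin{equation}\label{eq:omega}
\omega_x:=\begin{cases}+1,&x\in\cS\text{ and }\zeta_x=1,\\ \sigma_x,&\text{otherwise.}\end{cases}
\end{equation}
When $\sigma$ has law $\pi_{\beta,h}$, we denote the law of $\omega$ by $\pi^\varepsilon_{\beta,h}$.

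\begin{lemma}\label{lem:spr}
For $\beta_0<\beta_2$ and $\varepsilon\in(0,1/2]$, there is $\eta\in(0,1)$ such that $\pi^\varepsilon_{\beta,-\eta}$ stochastically dominates $\pi_{\beta,\eta}$ for all $\beta\le\beta_0$.
\end{lemma}
\begin{proof}
Let $A$ be an increasing event depending on finitely many sites, and let $\Lambda$ contain all vertices within distance $20$ of them. Let $F(h,t):=P(\omega\in A)$, where $\sigma$ has law $\pi^-_{\Lambda,\beta,h}$ and $\zeta$ has parameter $t\le1/2$. Write $\mathrm{Piv}_x$ for the event that $x$ is pivotal for $A$ in $\omega$. Lemma \ref{lem:piv}, applied to $f(\sigma)=P(\omega\in A\mid\sigma)$, and Russo's formula give
\[
\partial_hF\le K\sum_xP(\mathrm{Piv}_x),\qquad
\partial_tF=\sum_xP(\mathrm{Piv}_x,\ x\in\cS,\ \sigma_x=-1).
\]
Given a configuration in $\mathrm{Piv}_x$, modify it as follows.
\begin{itemize}
\item Set $\xi_x=1$, and $\xi_y=0$ for $0<|y-x|\le10$.
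\item Set $\zeta=0$ on $x+Q_{20}$.
\item Set $\sigma_x=-1$, and give $\sigma$ the old values of $\omega$ on the rest of $x+Q_{20}$.
\end{itemize}
The set $\cS$ changes only inside $x+Q_{20}$, so $\omega$ is unchanged away from $x$. The new configuration thus lies in $\mathrm{Piv}_x\cap\{x\in\cS,\sigma_x=-1\}$. Its restriction to $x+Q_{20}$ has conditional probability at least $(\kappa/4)^{|Q_{20}|}$ given the variables outside. Consequently $\partial_hF\le K'\partial_tF$, with $K'$ depending only on $\beta_0$.

If $2\eta K'\le\varepsilon$, then $F$ is nondecreasing along the segment from $(\eta,0)$ to $(-\eta,\varepsilon)$. Now let $\Lambda\uparrow\LL$.
\end{proof}

We say that a configuration on $\Z^2$ \emph{$\T$-percolates} if it contains an infinite self-avoiding path of $+$ spins in the graph $\T$. This makes sense also when the interaction graph $\LL$ is $\Z^2$. The following fact is standard; compare \cite[Section 4]{JL25}.

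\begin{lemma}\label{lem:planar}
If $\beta<\beta_2$ and $h>0$, then $\pi_{\beta,h}$ $\T$-percolates with positive probability.
\end{lemma}
\begin{proof}
Let $\theta_n(h)$ be the probability that a $\T$-path of $+$ spins joins the origin to $\{|v|=n\}$. The measure $\pi_{\beta,h}$ is translation invariant, and its finite marginals are monotonic. By \eqref{eq:dss} its covariances are uniformly summable, so $\theta_n'(h)$ is the sum over $x$ of the covariance of this event with $\sigma_x$. The decision tree inequality of \cite[Theorem 1.1]{DRT19}, applied to the explorations of the clusters of the spheres $\{|v|=k\}$ as in \cite[Lemma 3.2]{DRT19}, gives
\[
\theta_n'(h)\ge\frac{c\,n\,\theta_n(h)}{\sum_{k<n}\theta_k(h)},\qquad |h|\le1.
\]
By \cite[Lemma 3.1]{DRT19}, there is $h_c\in[-1,1]$ such that $\theta_n(h)$ decays exponentially for $h<h_c$ and has a positive limit for $h>h_c$.

A square has either a left-right $\T$-crossing by $+$ spins or a top-bottom $\T$-crossing by $-$ spins, and not both. The measure $\pi_{\beta,0}$ is invariant under the spin flip and under the exchange of coordinates, so each event has probability $1/2$. Thus $\theta_n(0)\ge1/(2n+2)$, which forces $h_c\le0$.
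\end{proof}

\section{A stack of critical planes}\label{sec:crit}

This section contains the step which carries the result past the critical point.

\begin{proposition}\label{prop:crit}
There are $H\in\mathbb N$ and $\delta_1>0$ with the following property. If $|\beta-\beta_2|\le\delta_1$ and $|h|\le\delta_1$, then $\nu_{\beta,h}$ almost surely has an infinite $+$cluster in $\LL\times\{1,\dots,2H\}$.
\end{proposition}

We use the Russo--Seymour--Welsh (RSW) theorem for the critical FK-Ising model; see \cite{DHN11} for $\Z^2$ and \cite{DLM18} for $\T$. It says that a rectangle of bounded aspect ratio has an open crossing, in either direction, with probability bounded below, and that the same holds for dual crossings. The bound is uniform in the size of the rectangle and in boundary conditions imposed at a distance proportional to that size.

Define the annuli
\[
A_r:=\{v:2r\le|v|\le3r\},\qquad D_r:=\{v:r\le|v|\le4r\}.
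\]
A \emph{spoke} is a path in $A_r$ from $\{|v|=2r\}$ to $\{|v|=3r\}$. Let $W_r$ be the event that $A_r$ contains both a spoke of $+$ spins and a circuit of $+$ spins surrounding the origin. Let $W_r(z)$ be its translate by $z$. By planarity, every spoke shares a vertex with every such circuit.

\begin{lemma}\label{lem:rsw}
There is $c_0\in(0,1)$ such that the following holds at $\beta=\beta_2$, $h=0$, for all $n,r\ge1$.
\begin{itemize}
\item[(i)] Let $R$ be a rectangle with side lengths in $[n,6n]$, and let $R'=R+Q_n$. Under any boundary condition outside $R'$, the rectangle $R$ has a $+$ crossing in a prescribed direction with probability at least $c_0$.
\item[(ii)] Under any boundary condition outside $D_r$, the event $W_r$ has probability at least $c_0$.
\end{itemize}
\end{lemma}
\begin{proof}
It suffices to treat minus boundary conditions, and bounded $n$ and $r$ are covered by finite energy. For (i), use the Edwards--Sokal coupling with the wired FK measure. By RSW, with probability bounded below there is a dual circuit in $R'$ surrounding $R+Q_{n/2}$. Conditionally on the edges outside $R+Q_{n/2}$, there is an open crossing of $R$ with probability bounded below. If both occur, the cluster of this crossing misses the boundary, and so it receives the spin $+1$ with probability $1/2$.

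For (ii), apply (i) and the FKG inequality to the four $6r\times r$ rectangles that cover $A_r$ and to the square $[2r,3r]\times[0,r]$.
\end{proof}

We now define the blocks of the renormalization. Fix $H,n\in\mathbb N$. For $x\in\Z^2$, put
\[
S_x:=4nx+Q_n,\qquad \Lambda_x:=(4nx+Q_{6n})\times\{1,\dots,2H\}.
\]
For an edge $e=xy$ of the square lattice, let $R_e$ be the smallest rectangle containing $S_x\cup S_y$. Its sides have lengths $6n$ and $2n$. For each \emph{even} $j\in\{2,\dots,2H\}$, let $\gamma_{e,j}$ be the first path of $+$ spins in $R_e\times\{j\}$, in some fixed order, which joins the two short sides, if there is one. It is important that $\gamma_{e,j}$ depends only on layer $j$.

We call $x$ \emph{good} if the following two conditions hold.
\begin{itemize}
\item[(G1)] For each of the four edges $e$ at $x$, the path $\gamma_{e,j}$ exists for some $j$.
\item[(G2)] Whenever $e$ and $f$ are perpendicular edges at $x$ and the paths $\gamma_{e,i}$ and $\gamma_{f,j}$ exist, they are joined by a path of $+$ spins in $\Lambda_x$.
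\end{itemize}
Otherwise $x$ is \emph{bad}. These events depend only on the spins in $\Lambda_x$.

\begin{lemma}\label{lem:good}
For each $\epsilon>0$ there are $H$ and $n$ with the following property. For independent layers in $\Lambda_0$ at $\beta=\beta_2$, $h=0$, with arbitrary boundary conditions, the site $0$ is bad with probability at most $\epsilon$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:rsw}(i) and the independence of the layers, (G1) fails with probability at most $4(1-c_0)^H$.

For (G2), fix perpendicular edges $e,f$ at $0$ and even indices $i,j$. Condition on layers $i$ and $j$, and suppose that $\gamma:=\gamma_{e,i}$ and $\gamma':=\gamma_{f,j}$ exist. Their projections to $\LL$ cross $S_0$ in perpendicular directions, so they have a common vertex $z\in S_0$. We take the first such vertex in a fixed order. If $i=j$, the paths meet. By symmetry we may therefore assume $i<j$.

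Let $r\le n/4$. Both projections contain $z$ and reach distance at least $n$ from it, so each contains a spoke of $z+A_r$. Suppose that $W_r(z)$ occurs in every layer $k$ with $i<k<j$. The projection of $\gamma$ meets that of the circuit in layer $i+1$, so a vertical edge joins $\gamma$ to this circuit. The circuit meets the spoke in its own layer. That spoke is joined by a vertical edge to the circuit in the next layer, and so on. Finally, the circuit in layer $j-1$ is joined by a vertical edge to $\gamma'$. Thus $\gamma$ and $\gamma'$ are connected by $+$ spins in $\Lambda_0$.

Fix $t\in\mathbb N$ and let $n\ge 5^{t+1}$. Let $r_1,\dots,r_t$ be the $t$ largest powers of $5$ not exceeding $n/4$. The annuli $z+D_{r_s}$ are disjoint and lie in $Q_{2n}$. The layers strictly between $i$ and $j$ are not affected by our conditioning. By Lemma \ref{lem:rsw}(ii), whatever their spins are outside $z+D_{r_s}$, the event $W_{r_s}(z)$ occurs in all of them with probability at least $c_0^{2H}$. Hence $\gamma$ and $\gamma'$ fail to be connected with probability at most $(1-c_0^{2H})^t$.

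Summing over the choices of edges and layers, we get
\begin{equation}\label{eq:bad}
P(0\text{ is bad})\le4(1-c_0)^H+4H^2\big(1-c_0^{2H}\big)^t .
\end{equation}
Choose $H$, then $t$, and then $n$.
\end{proof}

\begin{lemma}\label{lem:peierls}
Let $\epsilon_0:=16^{-16}$. Suppose that each $x\in\Z^2$ is bad with conditional probability at most $\epsilon_0$, given the configuration outside $\Lambda_x$. Then almost surely there is an infinite $+$cluster in $\LL\times\{1,\dots,2H\}$.
\end{lemma}
\begin{proof}
The sets $\Lambda_x$ are disjoint for distinct $x$ in the same class modulo $4\Z^2$. So any $m$ given sites are all bad with probability at most $\epsilon_0^{m/16}=16^{-m}$. There are at most $m8^m$ $*$-connected circuits of length $m$ around the origin. Almost surely only finitely many such circuits are bad, and therefore there is an infinite self-avoiding nearest-neighbor path of good sites.

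By (G1) and (G2), all the paths $\gamma_{e,j}$ with $e$ incident to a given good site lie in one $+$cluster of the slab. If two good sites are joined by an edge $e$, they share a path $\gamma_{e,j}$. The infinite path of good sites thus yields an infinite $+$cluster.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Take $H$ and $n$ from Lemma \ref{lem:good} with $\epsilon=\epsilon_0/2$. For any boundary condition, changing the parameters from $(\beta_2,0)$ to $(\beta,h)$ multiplies the probability of each configuration in $\Lambda_x$ by at most
\begin{equation}\label{eq:rn}
\exp\big[CHn^2(|\beta-\beta_2|+|h|)\big],
\end{equation}
where $C$ is an absolute constant. If $\delta_1$ is small, this factor is at most $2$, and Lemma \ref{lem:peierls} applies to $\nu_{\beta,h}$.
\end{proof}

\section{A stack of subcritical planes}\label{sec:sub}

In this section we treat the remaining temperatures.

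\begin{proposition}\label{prop:sub}
For each $\beta_0<\beta_2$ there is $\eta>0$ such that, for all $\beta\in[0,\beta_0]$, the measure $\nu_{\beta,-\eta}$ almost surely has an infinite $+$cluster in $\LL\times\Z$.
\end{proposition}

The proof compares the stack with the planar configuration \eqref{eq:omega}.

\begin{lemma}\label{lem:cover}
Let $\varepsilon:=\kappa^7$, $\beta<\beta_2$ and $|h|\le1$. If $\pi^\varepsilon_{\beta,h}$ $\T$-percolates with positive probability, then $\nu_{\beta,h}$ has an infinite $+$cluster in $\LL\times\Z$ with positive probability.
\end{lemma}
\begin{proof}
We condition on $\cS$ throughout.

Suppose first that $\LL=\T$. Let $\sigma$ be layer $0$. For $x\in\cS$, consider the event that $x$ and its six neighbors all have spin $+1$ in layer $1$. Each of these events has conditional probability at least $\kappa^7$, given layer $0$ and the other events. So we may couple them with $\zeta$ in such a way that $\zeta_x=1$ implies the event at $x$. A $+$ path of $\omega$ then becomes a $+$ path in $\T\times\{0,1\}$, by a detour through layer $1$ at each site where $\omega$ and $\sigma$ differ.

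Now let $\LL=\Z^2$. Translate layer $j$ by $j(1,1)$, which does not change $\nu_{\beta,h}$. The vertical edges then join $(v,j)$ to $(v+(1,1),j+1)$, and $(v,j)\mapsto v$ is a covering map onto $\T$. We call $(v,j)$ a \emph{lift} of $v$, and use two properties.
\begin{itemize}
\item If $uv$ is an edge of $\T$, each lift of $u$ is adjacent to exactly one lift of $v$.
\item The lifts of the three vertices of a triangle of $\T$ form a doubly infinite path.
\end{itemize}

Every infinite $\T$-cluster contains a vertex at distance at least $2$ from $\cS$. So, for a set of $\cS$ of positive probability, we can fix such a vertex $o$ which has positive probability of lying in an infinite $\T$-connected $+$cluster of $\omega$.

We construct together a planar configuration $\sigma$ of law $\pi_{\beta,h}$, the variables $\zeta$, and a configuration $\tilde\sigma$ of law $\nu_{\beta,h}$. Each variable is sampled from its conditional law given the values already revealed in its own model, so the marginals will be correct.

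We maintain a set $\mathcal C\subset\Z^2$ of reached vertices. Each $u\in\mathcal C$ has an \emph{anchor}, which is a lift of $u$ joined to $(o,0)$ by a $+$ path of $\tilde\sigma$. To \emph{test} $v$ at a lift $\tilde v$ means to sample $\sigma_v$ and $\tilde\sigma_{\tilde v}$ so that $\sigma_v\le\tilde\sigma_{\tilde v}$. If $\sigma_v=+1$, we add $v$ to $\mathcal C$ with anchor $\tilde v$.

We first test $o$ at $(o,0)$. After that, we always perform the first available step in the following list, breaking ties by a fixed rule.
\begin{enumerate}
\item If some $u\in\mathcal C$ with $\sigma_u=+1$ has an untested $\Z^2$-neighbor $v$, test $v$ at the lift adjacent to the anchor of $u$.
\item If some $u\in\mathcal C$ has an untested $\T$-neighbor $v$, test $v$ at the lift adjacent to the anchor of $u$.
\item If some $a\in\cS\setminus\mathcal C$ is $\T$-adjacent to $\mathcal C$ and $\zeta_a$ is unrevealed, reveal $\zeta_a$. If $\zeta_a=1$, add $a$ to $\mathcal C$.
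\end{enumerate}
We must show that step 3 can supply an anchor, and that the tests are possible.

\emph{The anchor in step 3.} We will only reveal lifts of tested vertices within distance $2$ of $a$. Since the points of $\cS$ are far apart, different applications of step 3 then involve lifts of disjoint sets of vertices.

When step 3 is performed, all $\T$-neighbors of $\mathcal C$ have been tested. Let $u\in\mathcal C$ be a neighbor of $a$. Then $u\ne o$ and $u\notin\cS$, so $u$ was reached by a test from a neighbor $v\in\mathcal C$. As $0<|v-a|\le2$, also $v\notin\cS$. Hence $\sigma_u=\sigma_v=+1$. Let $w\ne a$ be a common neighbor of $u$ and $v$.

So far, exactly one lift of each of $u,v,w,a$ has been revealed, and those of $u$ and $v$ are $+1$. The doubly infinite path over the triangle $uvw$ therefore contains at most one vertex known to be $-1$. Starting from the anchor $\tilde u$ of $u$, we can take three steps along this path, in one of its two directions, without meeting that vertex. This brings us to a second lift $\tilde u'$ of $u$. The lifts of $a$ adjacent to $\tilde u$ and to $\tilde u'$ are distinct, so one of them is not known to be $-1$.

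We have found a path from $\tilde u$ to a lift of $a$ with at most four further vertices, none of which is known to be $-1$. Reveal their spins. They are all $+1$ with conditional probability at least $\kappa^4\ge\varepsilon$. We can thus sample $\zeta_a$, independently of the past, so that $\zeta_a=1$ implies this event. The end of the path is the anchor of $a$.

\emph{The tests.} A \emph{round} consists of the initial test or of one step 2, together with the steps 1 that immediately follow it. Let $Z_0$ be the set of vertices tested before a round. When the round begins, step 1 is unavailable. So every vertex of $Z_0$ that has a $\Z^2$-neighbor outside $Z_0$ has $\sigma=-1$. This has two consequences. First, all tests of the round take place in a single layer, say layer $j$. Second, by the Markov property, the conditional law of $\sigma$ outside $Z_0$ is the same as if all of $Z_0$ had spin $-1$.

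Suppose that the set $Z_1$ has been tested so far in this round. Outside $Z_0\cup Z_1$, the conditional law of $\sigma$ is
\begin{equation}\label{eq:base}
\pi_{\beta,h}\big(\,\cdot\mid -1\text{ on }Z_0,\ \text{the revealed values of $\sigma$ on }Z_1\big).
\end{equation}
The layers of $\tilde\sigma$ are conditionally independent. In layer $j$, we have revealed the lifts of $Z_1$, whose spins are at least those of $\sigma$, and some lifts of vertices of $Z_0$. Nothing else has been revealed there. By monotonicity, the conditional law of layer $j$ dominates \eqref{eq:base}. So the next test is possible.

If the procedure stops, then $\mathcal C$ is finite and contains the $\T$-connected $+$cluster of $o$ in $\omega$. Hence, with positive probability, it does not stop. In that case $\mathcal C$ is infinite, and its anchors lie in one $+$cluster of $\tilde\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
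Take $\eta$ from Lemma \ref{lem:spr} with $\varepsilon=\kappa^7$. By Lemmas \ref{lem:spr} and \ref{lem:planar}, $\pi^\varepsilon_{\beta,-\eta}$ $\T$-percolates with positive probability. By Lemma \ref{lem:cover}, $\nu_{\beta,-\eta}$ has an infinite $+$cluster with positive probability. This probability is $1$, because the layers are i.i.d.\ and the event is invariant under vertical shifts.
\end{proof}

\section{Proofs of the main results}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta_1<\beta_2$ be as in Proposition \ref{prop:crit}, and let $\eta$ be given by Proposition \ref{prop:sub} for $\beta_0=\beta_2-\delta_1$. Put $\eta_*:=\min\{\eta,\delta_1\}$. By monotonicity in the field, $\nu_{\beta,h'}$ almost surely has an infinite $+$cluster whenever $\beta\le\beta_2+\delta_1$ and $h'\ge-\eta_*$.

Choose $\delta\in(0,\delta_1]$ with $\delta+2(\beta_2+\delta)\delta\le\eta_*$. For the parameters in the theorem we have $h-2\beta J\ge-\eta_*$. By Lemma \ref{lem:red}, every Gibbs measure almost surely has an infinite $+$cluster. The spin flip maps Gibbs measures with field $h$ to Gibbs measures with field $-h$, so there is also an infinite $-$cluster. Uniqueness follows from the theorem of Burton and Keane \cite{BK89}, which applies to translation invariant measures with finite energy.
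\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Part (a) follows from Theorem \ref{thm:main} and the definition of $\beta_c(J)$. Part (b) follows from Lemma \ref{lem:vb} in the Appendix.
\end{proof}

For Theorem \ref{thm:equal}, we need adjacent layers to overlap in many vertices, rather than in just one. From now on $\LL=\Z^2$. We use the one-arm estimate for the critical FK-Ising model, which follows from \cite{DHN11}: the probability of an open path from distance $s$ to distance $r\ge2s$ is of order $(s/r)^{1/8}$, uniformly in the boundary conditions.

\begin{lemma}\label{lem:many}
There is $c_1>0$ such that the following holds for $\beta=\beta_2$, $h=0$, all large $r$, any boundary condition outside $D_r$, and any two fixed spokes $\Gamma,\Gamma'$. With probability at least $c_1$, there is a connected set of $+$ spins in $A_r$ which contains a spoke, at least $c_1r^{7/8}$ vertices of $\Gamma$, and at least $c_1r^{7/8}$ vertices of $\Gamma'$.
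\end{lemma}
\begin{proof}
The event is increasing, so we take minus boundary conditions and use the wired FK measure. Let $A':=\{3r/2\le|v|\le7r/2\}$. With probability bounded below, there are dual circuits around the origin in both components of $D_r\setminus A'$. Condition on the edges outside $A'$.

Choose a set $Y\subset\Gamma$ of $\lfloor r/4\rfloor$ vertices with distinct norms in $[7r/3,8r/3]$. Let $N_\Gamma$ count the $y\in Y$ that are joined, by an open path in $A_r$, to an open circuit in $A_r$ surrounding the origin. This happens for $y$ if the following four increasing events occur:
\begin{itemize}
\item $y$ is connected to distance $r/4$;
\item an open circuit surrounds $y$ between distances $r/8$ and $r/4$;
\item an open spoke passes within distance $r/16$ of $y$;
\item an open circuit in $A_r$ surrounds the origin.
\end{itemize}
By the one-arm estimate, RSW and FKG, $EN_\Gamma\ge cr^{7/8}$.

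Suppose that $y,y'\in Y$, at distance $s\ge1$, are both counted. Then each is connected to distance $s/30$ from itself. Moreover, if $s\le r/16$, there is an open path from distance $2s$ to distance $r/4$ from $y$. These events involve disjoint regions, so the probability that both points are counted is at most $Cs^{-1/8}r^{-1/8}$. Since the points of $Y$ have distinct norms, summation gives $EN_\Gamma^2\le Cr^{7/4}$. By the Paley--Zygmund inequality, $N_\Gamma\ge c'r^{7/8}$ with probability bounded below.

By FKG, with probability bounded below, this holds for both $\Gamma$ and $\Gamma'$ and there is an open spoke. The spoke joins all open circuits of $A_r$ that surround the origin, so the counted vertices are connected inside $A_r$. The two dual circuits separate their cluster from the boundary. It therefore receives the spin $+1$ with probability $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
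Put $\tau:=\tanh\beta$, and take a Gibbs measure on $G_\ell$. Summing out the spins at heights outside $\ell\Z$ gives a Gibbs measure of the layered model with $\tanh(\beta J)=\tau^\ell$. Given the remaining spins, the vertical chains between consecutive planes are independent. A chain whose two ends are $+1$ is entirely $+1$ with probability
\[
\frac{2}{1+\tau^\ell}\Big(\frac{1+\tau}2\Big)^\ell\ \ge\ q:=\Big(\frac{1+\tau}2\Big)^\ell .
\]
By Lemma \ref{lem:red}, it suffices to find an infinite $+$cluster under $\nu_{\beta,-2\beta J}$ when each vertical edge is retained independently with probability $q$. We define good sites as in Section \ref{sec:crit}, using only retained edges in (G2). Lemma \ref{lem:peierls} remains valid.

Repeat the proof of Lemma \ref{lem:good} at $(\beta_2,0)$, with Lemma \ref{lem:many} in place of Lemma \ref{lem:rsw}(ii). For a given scale $r$, reveal the annulus $z+D_r$ in the layers $i+1,\dots,j-1$ in turn. In each layer, let $\Gamma$ be a spoke in the connected set found in the preceding layer (for layer $i+1$, a spoke in $\gamma$). Let $\Gamma'$ be a spoke in $\gamma'$. All these layers succeed with conditional probability at least $c_1^{2H}$. In that case we obtain a sequence of connected sets of $+$ spins, starting with $\gamma$ and ending with $\gamma'$, in which consecutive sets are joined by at least $c_1r^{7/8}$ vertical edges. We look at which edges are retained only at the first successful scale. Every scale used is at least $5^{-t-1}n$. So for large $n$, the bound \eqref{eq:bad} becomes
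\begin{equation}\label{eq:bad2}
P(0\text{ is bad})\le4(1-c_0)^H+4H^2\big(1-c_1^{2H}\big)^t
+8H^3\exp\big[-c_1q\,(5^{-t-1}n)^{7/8}\big].
\end{equation}

Fix $H$ and $t$ so that the first two terms add up to at most $\epsilon_0/4$, and put $n:=\lfloor e^{0.42\ell}\rfloor$. At $\beta=\beta_2$ we have $\tau=\sqrt2-1$, so
\[
q=2^{-\ell/2}\ge e^{-0.35\ell},\qquad \beta J\le2\tau^\ell\le2e^{-0.88\ell}.
\]
Since $\frac78\cdot0.42>0.35$ and $2\cdot0.42<0.88$, we get $qn^{7/8}\to\infty$ and $n^2\beta J\to0$ as $\ell\to\infty$.

Fix $\ell$ large. Then \eqref{eq:bad2} is less than $\epsilon_0/2$, and the factor \eqref{eq:rn} with $h=-2\beta J$ is less than $2$. By continuity, both statements hold for all $\beta$ in a neighborhood of $\beta_2$. For these $\beta$, Lemma \ref{lem:peierls} gives an infinite $+$cluster, and the spin flip gives an infinite $-$cluster. Finally, $\beta_c(G_\ell)\le\beta_2$, because $G_\ell$ contains $\Z^2$.
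\end{proof}

\appendix
\section{A rigid interface}

The following lemma and its proof are due to van Beijeren \cite{vB75}. We include the argument to confirm that it applies to every $J\ge0$ and to both choices of $\LL$.

\begin{lemma}\label{lem:vb}
For $\beta,J\ge0$ and $h=0$, there is a Gibbs measure on $\LL\times\Z$ with $\langle\sigma_{(v,0)}\rangle=-\langle\sigma_{(v,-1)}\rangle\ge m_2(\beta)$ for all $v$.
\end{lemma}
\begin{proof}
Consider the model in $Q_N\times\{-N,\dots,N\}$, with boundary spins $+1$ at heights $j\ge0$ and $-1$ at heights $j<0$. Let $\sigma'$ be an independent planar model in $Q_N$ with plus boundary conditions. Define
\[
s_{v,j}:=\sigma_{(v,j)}+\sigma_{(v,-j)},\qquad t_{v,j}:=\sigma_{(v,j)}-\sigma_{(v,-j)}\qquad(j\ge1),
\]
\[
s_{v,0}:=\sigma_{(v,0)}+\sigma'_v,\qquad t_{v,0}:=\sigma_{(v,0)}-\sigma'_v .
\]
We express the exponent of the joint weight in these variables. The two edges from $(v,0)$ to $(v,\pm1)$ contribute $\beta J\,s_{v,1}(s_{v,0}+t_{v,0})/2$. The other interior edges come in pairs, and each pair contributes a nonnegative multiple of $s_xs_y+t_xt_y$. The boundary contributes nonnegative multiples of $s_{v,0}$ and of $t_{v,j}$ with $j\ge1$. So the exponent is a polynomial with nonnegative coefficients.

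Under the uniform measure, the pairs $(s_x,t_x)$ are independent and all their mixed moments are nonnegative. Expanding the exponential gives $\langle t_{v,0}\rangle\ge0$, and hence
\[
\langle\sigma_{(v,0)}\rangle\ge\langle\sigma'_v\rangle\ge m_2(\beta).
\]
Now add the layer $Q_N\times\{-N-1\}$ to the box. Its spins were previously fixed to $-1$, so $\langle\sigma_{(v,0)}\rangle$ does not decrease. The new measure is invariant under the reflection $j\mapsto-1-j$ combined with the spin flip. Any subsequential limit as $N\to\infty$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL87} M. Aizenman, J. Bricmont and J. L. Lebowitz. Percolation of the minority spins in high-dimensional Ising models. \emph{J. Stat. Phys.} 49 (1987), 859--865.

\bibitem{ACCFR83} M. Aizenman, J. T. Chayes, L. Chayes, J. Fr\"ohlich and L. Russo. On a sharp transition from area law to perimeter law in a system of random surfaces. \emph{Comm. Math. Phys.} 92 (1983), 19--69.

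\bibitem{AG91} M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63 (1991), 817--835.

\bibitem{vB75} H. van Beijeren. Interface sharpness in the Ising system. \emph{Comm. Math. Phys.} 40 (1975), 1--6.

\bibitem{BS96} I. Benjamini and O. Schramm. Percolation beyond $\Z^d$, many questions and a few answers. \emph{Electron. Commun. Probab.} 1 (1996), 71--82.

\bibitem{BFL82} J. Bricmont, J.-R. Fontaine and J. L. Lebowitz. Surface tension, percolation, and roughening. \emph{J. Stat. Phys.} 29 (1982), 193--203.

\bibitem{BD97} R. Bubley and M. Dyer. Path coupling: a technique for proving rapid mixing in Markov chains. In \emph{Proc. 38th FOCS} (1997), 223--231.

\bibitem{BK89} R. M. Burton and M. Keane. Density and uniqueness in percolation. \emph{Comm. Math. Phys.} 121 (1989), 501--505.

\bibitem{CR85} M. Campanino and L. Russo. An upper bound on the critical percolation probability for the three-dimensional cubic lattice. \emph{Ann. Probab.} 13 (1985), 478--491.

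\bibitem{CNPR76} A. Coniglio, C. R. Nappi, F. Peruggi and L. Russo. Percolation and phase transitions in the Ising model. \emph{Comm. Math. Phys.} 51 (1976), 315--323.

\bibitem{DSS23} J. Ding, J. Song and R. Sun. A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields} 186 (2023), 477--492.

\bibitem{DHN11} H. Duminil-Copin, C. Hongler and P. Nolin. Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model. \emph{Comm. Pure Appl. Math.} 64 (2011), 1165--1198.

\bibitem{DLM18} H. Duminil-Copin, J.-H. Li and I. Manolescu. Universality for the random-cluster model on isoradial graphs. \emph{Electron. J. Probab.} 23 (2018), paper 96.

\bibitem{DRT19} H. Duminil-Copin, A. Raoufi and V. Tassion. Sharp phase transition for the random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189 (2019), 75--99.

\bibitem{GHM01} H.-O. Georgii, O. H\"aggstr\"om and C. Maes. The random geometry of equilibrium phases. In \emph{Phase Transitions and Critical Phenomena}, vol. 18, Academic Press (2001), 1--142.

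\bibitem{Hig93} Y. Higuchi. Coexistence of infinite $(*)$-clusters II. Ising percolation in two dimensions. \emph{Probab. Theory Related Fields} 97 (1993), 1--33.

\bibitem{JL25} J. Jiang and S. Lang. Percolation of both signs in a triangular-type 3D Ising model above $T_c$. arXiv:2503.21147.

\bibitem{JL26} J. Jiang and S. Lang. Coexistence of infinite clusters for percolation and Ising model on $\Z^d$. arXiv:2609.29806.

\bibitem{MS19} S. Martineau and F. Severo. Strict monotonicity of percolation thresholds under covering maps. \emph{Ann. Probab.} 47 (2019), 4116--4136.

\bibitem{MK74} H. M\"uller-Krumbhaar. Percolation in a lattice system with particle interaction. \emph{Phys. Lett. A} 50 (1974), 27--28.

\bibitem{ZCLFD26} J. Zhu, T. Chen, Z. Li, S. Fang and Y. Deng. Percolation in the three-dimensional Ising model. arXiv:2604.05772.

\end{thebibliography}

\end{document}
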